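\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{Mthm}{Main Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Ques}{The Uniqueness Problem}
\newtheorem{Rmk}{Remark}
\def\MM{\mathbb{M}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\pp{\mathcal{P}}
\def\oo{\mathcal{O}}
\def\vol{\operatorname{vol}}
\def\Orth{\mathrm{O}}

\begin{document}

\title[A minimal length without symmetry breaking]{Sprinklings of Minkowski Space with a Minimal Length and No Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a quadratic form over $\ZZ[\sqrt2]$, we show that the Poisson
process is not the only random discretization of Minkowski space that
leaves Poincar\'e symmetry unbroken. In every dimension we construct a
Poincar\'e-invariant, mixing point process in which the interval between
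two points is bounded away from zero, and in which every causal diamond
contains as many points as its volume prescribes, up to a uniform
power-saving error. We also prove that an invariant point process which is
ergodic under translations cannot reduce the Poincar\'e group to any
proper closed subgroup.
\end{abstract}

\maketitle

\section{Introduction}

The Poisson process of constant density on $\RR^d$ is invariant under
all volume preserving affine maps. For this reason, the theory of causal
sets \cite{BLMS} uses it to discretize Minkowski space, that is,
$\MM=\RR^d$, $d\geq2$, with the quadratic form
$$q(s)=-s_0^2+s_1^2+\dots+s_{d-1}^2 .$$
Let $\pp=\MM\rtimes\Orth(q)$ be the full Poincar\'e group. By a
\emph{sprinkling} we mean a random locally finite set $S\subset\MM$ whose
law is $\pp$-invariant and whose density is positive and finite. The
individual sets $S$ may still single out an arrow of time, a lattice, or
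some other structure. Following \cite{BHS,DS}, we say that $S$
\emph{breaks symmetry} if there are a closed subgroup $H\neq\pp$ and a
measurable map $\phi$, with values in $\pp/H$, such that for each
$g\in\pp$ one has $\phi(gS)=g\phi(S)$ almost surely. It has been asked
whether the Poisson process is the only admissible choice, see the
discussions in \cite{DS} and \cite{SA}. We formulate the question as
follows.

\begin{Ques}
Is every sprinkling that does not break symmetry a Poisson process?
\end{Ques}

Bombelli, Henson and Sorkin \cite{BHS} proved that a Poisson sprinkling
selects no direction. Dowker and Sorkin \cite{DS} used a zero-one law to
show that it selects no spatial or temporal orientation, no lattice of
points, and no lattice of timelike directions. The Poisson process,
however, has no minimal length, and it leaves arbitrarily large regions
empty. Lorentzian lattices, which go back to Schild \cite{Schild}, were
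compared with it by Saravani and Aslanbeigi \cite{SA}. Suitable lattices
can be randomized in the manner of Siegel \cite{Siegel} so as to give
sprinklings, but these plainly break symmetry.

We answer the question negatively for all $d\geq2$. In our sprinkling,
$|q(s-s')|$ is bounded below for distinct points $s,s'$, and the number of
points in a causal diamond is asymptotic to a constant times its volume,
uniformly over all diamonds and all realizations. Nevertheless it is
\emph{mixing}: for any two events $A,B$, the probability of $A\cap gB$ tends
to the product of the probabilities of $A$ and $B$ as $g\to\infty$ in
$\pp$. We also show that no mixing sprinkling breaks symmetry. Applied to
the Poisson process, this extends the results of \cite{BHS,DS} to all
closed subgroups $H$.

Instead of a lattice in $\MM$, we use the integral points of a quadric in
$\RR^{d+2}$, on which the conformal group of $\MM$ acts linearly, as in
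Dirac \cite{Dirac}. Point processes have been built from homogeneous spaces
before, notably in \cite{EM} and \cite{MS}. We will need the following
three known results.

\begin{itemize}
\item[(A)] Let $f$ be a quadratic form over $\ZZ[\sqrt2]$, of signature
$(d,2)$, whose Galois conjugate is positive definite. Then
$\Orth(f,\ZZ[\sqrt2])$ is a cocompact lattice in $\Orth(f,\RR)$. Its
intersection with the identity component is an irreducible lattice if
$d\geq3$, or if $d=2$ and $\det f$ is not a square in $\QQ(\sqrt2)$. See
\cite{BHC,MT} and \cite[Chapter 5]{Morris}.
\item[(B)] Let $G^0$ be the identity component of $\Orth(d,2)$, let $X$ be
its quotient by an irreducible cocompact lattice, and let $\mu$ be the
invariant probability measure on $X$. The action of $G^0$ on $(X,\mu)$ is
mixing \cite{HM}. Moreover, if $(h_t)_{t>0}$ is a nontrivial
$\RR$-diagonalizable subgroup, with $h_th_{t'}=h_{tt'}$, then there are
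$\eta\in(0,1]$ and $k\geq1$ such that, for all $t\geq1$ and all smooth
$\Phi,\Psi$,
$$\int_X\Phi(h_tx)\Psi(x)\,d\mu=\int_X\Phi\,d\mu\int_X\Psi\,d\mu
+O\big(t^{-\eta}\|\Phi\|_{C^k}\|\Psi\|_{C^k}\big).$$
See \cite{KaSp} and \cite[\S2.4]{KM}, and \cite{KeSa} for the spectral gap
needed when $d=2$.
\item[(C)] (Auslander) If $N$ is a closed connected solvable normal
subgroup of a Lie group $L$, and $H\subset L$ is a discrete subgroup, then
the closure of the image of $H$ in $L/N$ has solvable identity component
\cite[Theorem 8.24]{Rag}.
\end{itemize}

\section{The general setting}

Let $b$ be the symmetric bilinear form on $\MM$ with $b(s,s)=q(s)$. On
$W=\RR\oplus\MM\oplus\RR$ consider the form
$$Q(w)=q(y)-2\alpha\beta,\qquad w=(\alpha,y,\beta),$$
of signature $(d,2)$, and put $G=\Orth(Q)$. For $m\in\Orth(q)$, $a\in\MM$
and $t>0$, the following maps belong to $G$:
\begin{align*}
m(\alpha,y,\beta)&=(\alpha,\ my,\ \beta),\\
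n_a(\alpha,y,\beta)&=\big(\alpha,\ y+\alpha a,\ \beta+b(y,a)+\tfrac12\alpha q(a)\big),\\
h_t(\alpha,y,\beta)&=(t^{-1}\alpha,\ y,\ t\beta).
\end{align*}
One has $n_an_{a'}=n_{a+a'}$, $mn_am^{-1}=n_{ma}$ and
$h_tn_ah_t^{-1}=n_{ta}$. In particular, the maps $n_am$ form a closed
subgroup of $G$, which we identify with $\pp$.

Let $Y=\{w\in W: Q(w)=1\}$, on which $G$ is transitive by Witt's theorem,
and let $Y^+$ be its open subset where $\alpha>0$. We define the
\emph{position} of $w\in Y^+$ to be $s(w)=y/\alpha\in\MM$. Since
$$\beta=\frac{\alpha q(s)}2-\frac1{2\alpha},$$
the map $w\mapsto(\alpha,s)$ is a diffeomorphism of $Y^+$ onto
$(0,\infty)\times\MM$. In these coordinates,
\begin{equation}\label{eq:action}
g(\alpha,s)=(\alpha,gs)\quad(g\in\pp),\qquad h_t(\alpha,s)=(t^{-1}\alpha,ts).
\end{equation}

\begin{Lem}\label{lem:identity}
If $w,w'\in Y^+$ have coordinates $(\alpha,s)$ and $(\alpha',s')$, then
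$$Q(w-w')=\alpha\alpha'\,q(s-s')-\Big(\frac{\alpha}{\alpha'}+\frac{\alpha'}{\alpha}-2\Big).$$
\end{Lem}

\begin{proof}
We have $Q(w-w')=2-2b(y,y')+2\alpha\beta'+2\alpha'\beta$. Now substitute
$y=\alpha s$, $y'=\alpha's'$ and the above values of $\beta,\beta'$.
\end{proof}

\section{The sprinkling}

Put $\oo=\ZZ[\sqrt2]$, denote Galois conjugation by a bar, and let
$$f(u)=u_1^2+\dots+u_d^2-\sqrt2\,\big(u_{d+1}^2+3u_{d+2}^2\big).$$
This form has signature $(d,2)$. For the rest of the paper we fix a real
linear isometry of $(\RR^{d+2},f)$ onto $(W,Q)$, and identify the two
spaces. Set
$$R=\{u\in\oo^{d+2}: f(u)=1\}\subset Y,\qquad \Gamma=\Orth(f,\oo),\qquad X=G/\Gamma .$$
The set $R$ is nonempty and $\Gamma$-invariant. As $\bar f$ is positive
definite, the vectors $\bar u$, $u\in R$, are bounded. Since
$u\mapsto(u,\bar u)$ embeds $\oo^{d+2}$ as a lattice in $\RR^{2d+4}$, every
bounded subset of $W$ contains only finitely many points of $R$.

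By (A), the space $X$ is compact. Let $\mu$ be its $G$-invariant
probability measure. For $x=g\Gamma\in X$ put $R_x=gR$, and
\begin{equation}\label{eq:S}
S_x=\{s(w)\;:\; w\in R_x,\ 1\leq\alpha(w)<2\}.
\end{equation}

A \emph{causal diamond} is the set of points lying causally between two
timelike separated points. Equivalently, it is a set $g(tD_0)$, where
$g\in\pp$, $t>0$, and $D_0$ is the symmetric convex body
$$D_0=\big\{s\in\MM: |s_0|+(s_1^2+\dots+s_{d-1}^2)^{1/2}\leq1\big\}.$$
The next three sections are devoted to the following theorem.

\begin{Thm}\label{thm:construction}
When $x$ is distributed according to $\mu$, the set $S_x$ is a sprinkling,
of some density $\rho$. Moreover:
\begin{itemize}
\item[i)] For all $x\in X$ and all distinct $s,s'\in S_x$, one has
$|q(s-s')|>1/8$.
\item[ii)] The sprinkling is mixing.
\item[iii)] There are $C,\delta>0$ such that, for all $x\in X$ and all
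causal diamonds $D$ with $\vol D\geq1$,
$$\big|\,\#(S_x\cap D)-\rho\vol D\,\big|\leq C(\vol D)^{1-\delta}.$$
\end{itemize}
\end{Thm}

\begin{Rmk}
The idea is that the condition $1\leq\alpha<2$ in \eqref{eq:S} is
$\pp$-invariant, although it cuts out a compact part of each fibre of
$Y^+\to\MM$. The arithmetic of $R$ then gives rigidity of the kind one
expects from a lattice. But the translations, which are normal in $\pp$,
are not normal in $G$, and so they are able to mix $X$.
\end{Rmk}

\section{Using the conjugate form}

\begin{Lem}\label{lem:gap}
If $x\in X$ and $w,w'\in R_x$ are distinct, then $|Q(w-w')|\geq1$.
\end{Lem}

\begin{proof}
As $G$ preserves $Q$, it is enough to consider distinct $u,u'\in R$. The
form $f$ is diagonal and $f(u)=f(u')=1$, so $f(u-u')=2\xi$ with
$\xi\in\oo$. The conjugates $\bar u,\bar u'$ are distinct unit vectors for
the positive definite form $\bar f$, and therefore
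$$0<2\bar\xi=\bar f(\bar u-\bar u')\leq4 .$$
Thus $\xi\bar\xi$ is a nonzero rational integer, and
$|\xi|\geq1/\bar\xi\geq1/2$.
\end{proof}

Let now $w,w'\in R_x$ be distinct, with $\alpha,\alpha'\in[1,2)$. Then
$$0\leq\frac{\alpha}{\alpha'}+\frac{\alpha'}{\alpha}-2<\frac12 ,$$
and Lemmas \ref{lem:identity} and \ref{lem:gap} give
$\alpha\alpha'|q(s-s')|>1/2$. Since $\alpha\alpha'<4$, we have obtained the
next result, which contains part i) of Theorem~\ref{thm:construction}.

\begin{Prop}\label{prop:length}
Distinct vectors $w,w'$ in \eqref{eq:S} satisfy $|q(s(w)-s(w'))|>1/8$. In
particular, they have distinct positions.
\end{Prop}

For a compactly supported function $F$ on $Y$, put
$$\widetilde F(x)=\sum_{w\in R_x}F(w).$$
Every $x$ has a representative $g$ in a fixed compact subset of $G$. Hence,
if the support of $F$ lies in a fixed compact set, then
$\widetilde F(g\Gamma)=\sum F(gu)$, with $u$ running through a fixed finite
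subset of $R$. It follows that $\widetilde F$ is Borel, continuous or
smooth whenever $F$ is, and that
\begin{equation}\label{eq:norms}
\|\widetilde F\|_{C^j}=O\big(\|F\|_{C^j}\big)\quad\text{for each } j\geq0 .
\end{equation}

\begin{Prop}\label{prop:mean}
There is $c>0$ such that, for all bounded, compactly supported Borel
functions $F$ on $Y^+$,
$$\int_X\widetilde F\,d\mu=c\int_0^\infty\!\!\int_\MM F(\alpha,s)\,\alpha^{d-1}\,ds\,d\alpha .$$
The random set $S_x$ is a sprinkling of density $\rho=c\,(2^d-1)/d$.
\end{Prop}

\begin{proof}
We argue as for Siegel's formula \cite{Siegel}. The functional
$F\mapsto\int\widetilde F\,d\mu$ is a nonzero $G$-invariant Radon measure on
$Y$. By transitivity it has full support, so it does not vanish on $Y^+$.
By \eqref{eq:action}, the group formed by the maps $n_ah_t$ acts simply
transitively on $Y^+$, and preserves $\alpha^{d-1}ds\,d\alpha$. The formula
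now follows from the uniqueness of Haar measure.

For a bounded Borel set $K\subset\MM$, Proposition~\ref{prop:length} shows
that $\#(S_x\cap K)=\widetilde F(x)$, where $F$ is the indicator function
of $[1,2)\times K$. This is a bounded Borel function of $x$, with mean
$\rho\vol K$. Finally, \eqref{eq:action} gives
\begin{equation}\label{eq:equiv}
S_{gx}=gS_x\qquad(g\in\pp),
\end{equation}
so the law of $S_x$ is $\pp$-invariant.
\end{proof}

\section{Using the conformal group}

The sign changes of $u_1$ and of $u_{d+2}$ belong to $\Gamma$, and they
generate a group that meets all four components of $G$. Hence
$X=G^0/(\Gamma\cap G^0)$. As $\det f=6$ is not a square in $\QQ(\sqrt2)$,
the lattice $\Gamma\cap G^0$ is irreducible for every $d\geq2$, and (B)
applies. Since $G^0$ has finite index in $G$, the action of $G$ on $X$ is
mixing as well, and hence so is that of the closed subgroup $\pp$. In view
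of \eqref{eq:equiv}, this proves part ii) of
Theorem~\ref{thm:construction}.

Part iii) concerns every $x$, and for it we need a uniform equidistribution
statement. It comes from the thickening argument of Margulis, compare
\cite[\S2.4]{KM}, which we include for completeness.

\begin{Lem}\label{lem:equi}
There is $\sigma\in(0,1]$ such that, for all $z\in X$, all $t\geq1$, all
smooth $\Phi$ on $X$ and all smooth $\psi$ on $\MM$ supported in $2D_0$,
$$\int_\MM\psi(a)\Phi(h_tn_az)\,da=\int_\MM\psi\,da\int_X\Phi\,d\mu
+O\big(t^{-\sigma}\|\psi\|_{C^k}\|\Phi\|_{C^k}\big),$$
with an implied constant independent of $z,t,\psi,\Phi$.
\end{Lem}

\begin{proof}
We may assume that $t$ is large. Let $B\subset G$ be the stabilizer of the
line through $(1,0,0)$. The eigenvalues of $\operatorname{Ad}h_t$ on the Lie
algebra of $G$ are $t$, $1$ and $t^{-1}$. The first eigenspace is the Lie
algebra of $\{n_a\}$, and the other two span that of $B$. Also, $n_a\in B$
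only for $a=0$. So $(p,a)\mapsto pn_a$ is a diffeomorphism of $B\times\MM$
onto an open subset of $G$. Since $G$ is unimodular, its Haar measure is
given there by $dg=dp\,da$, where $dp$ is a left Haar measure on $B$.

For small $r>0$, choose a smooth $\theta\geq0$ on $B$, of integral $1$,
supported within distance $r$ of the identity, and with
$\|\theta\|_{C^k}=O(r^{-l})$, where $l=k+\dim B$. Define
$\Theta(pn_a)=\theta(p)\psi(a)$, extend $\Theta$ by zero to $G$, and put
$$I=\int_G\Theta(g)\,\Phi(h_tgz)\,dg .$$

We estimate $I$ in two ways. If $\theta(p)\neq0$, then $h_tph_t^{-1}$ is
within $O(r)$ of the identity, uniformly in $t\geq1$. Therefore
$$I=\int_\MM\psi(a)\Phi(h_tn_az)\,da+O\big(r\|\psi\|_{C^k}\|\Phi\|_{C^k}\big).$$
On the other hand, write $z=g_0\Gamma$ with $g_0$ in a fixed compact set,
and let $v$ be the covolume of $\Gamma$. Unfolding gives
$$I=\int_X\Phi(h_tx)\Psi(x)\,d\mu,\qquad
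\Psi(g\Gamma)=v\sum_{\gamma\in\Gamma}\Theta(g\gamma g_0^{-1}).$$
Here $g$ can also be taken in a fixed compact set, so only a bounded number
of terms occur, and $\|\Psi\|_{C^k}=O(r^{-l}\|\psi\|_{C^k})$. Moreover
$\int\Psi\,d\mu=\int\psi\,da$. By (B),
$$I=\int_\MM\psi\,da\int_X\Phi\,d\mu+O\big(t^{-\eta}r^{-l}\|\psi\|_{C^k}\|\Phi\|_{C^k}\big).$$
It remains to take $\sigma=\eta/(l+1)$ and $r=t^{-\sigma}$.
\end{proof}

\section{Number and volume}

We now prove part iii) of Theorem~\ref{thm:construction}. By
\eqref{eq:equiv}, it suffices to treat $D=tD_0$, uniformly in $x$. For
bounded $t$ the count is bounded, so we assume that $t$ is large. Put
$\varepsilon=t^{-\sigma/(2k+1)}$, so that $\varepsilon<1/4$ and
$\varepsilon t\geq1$.

Fix a smooth $\kappa\geq0$ on $\MM$, supported in $D_0$, with integral $1$.
Choose smooth functions $\omega^\pm$ on $(0,\infty)$ and $\psi^\pm$ on
$\MM$, with $C^k$-norms $O(\varepsilon^{-k})$, such that
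\begin{gather*}
1_{[1+\varepsilon,\,2-\varepsilon]}\leq\omega^-\leq1_{[1,2)}\leq\omega^+\leq1_{[1-\varepsilon,\,2+\varepsilon]},\\
1_{(1-2\varepsilon)D_0}\leq\psi^-\leq1_{(1-\varepsilon)D_0},\qquad
1_{(1+\varepsilon)D_0}\leq\psi^+\leq1_{(1+2\varepsilon)D_0}.
\end{gather*}
Let $F^\pm(\alpha,s)=\omega^\pm(\alpha)\kappa(s)$ and
$\Phi^\pm=\widetilde{F^\pm}$, and consider
$$J^\pm=\int_\MM\psi^\pm(a/t)\,\Phi^\pm(n_ax)\,da
=\sum_{(\alpha,s)\in R_x\cap Y^+}\omega^\pm(\alpha)\int_\MM\psi^\pm(a/t)\,\kappa(s+a)\,da .$$
The integrals in the last sum lie in $[0,1]$. As $D_0$ is convex and
symmetric, and $\varepsilon t\geq1$, we have the following:
\begin{itemize}
\item If $s\in tD_0$ and $s+a\in D_0$, then $a\in(1+\varepsilon)tD_0$. So
the integral with $\psi^+$ equals $1$ for all $s\in tD_0$.
\item If $a\in(1-\varepsilon)tD_0$ and $s+a\in D_0$, then $s\in tD_0$. So
the integral with $\psi^-$ vanishes for all $s\notin tD_0$.
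\end{itemize}
Together with Proposition~\ref{prop:length}, this shows that
$$J^-\leq\#(S_x\cap tD_0)\leq J^+ .$$

Since $n_{ta}=h_tn_ah_t^{-1}$, putting $z=h_t^{-1}x$ we get
$$J^\pm=t^d\int_\MM\psi^\pm(a)\,\Phi^\pm(h_tn_az)\,da .$$
Now $\int\psi^\pm\,da=\vol D_0+O(\varepsilon)$, while
$\int\Phi^\pm\,d\mu=\rho+O(\varepsilon)$ by Proposition~\ref{prop:mean}, and
$\|\Phi^\pm\|_{C^k}=O(\varepsilon^{-k})$ by \eqref{eq:norms}.
Lemma~\ref{lem:equi} therefore yields
$$J^\pm=t^d\big(\rho\vol D_0+O(\varepsilon)+O(t^{-\sigma}\varepsilon^{-2k})\big)
=\rho\vol(tD_0)+O(\varepsilon t^d).$$
This is the required estimate, with $\delta=\sigma/(d(2k+1))$, and the proof
of Theorem~\ref{thm:construction} is complete.

\section{Unbroken symmetry}

\begin{Thm}\label{thm:unbroken}
A sprinkling that is ergodic under translations does not break symmetry.
In particular, no mixing sprinkling does.
\end{Thm}

\begin{proof}
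Let $H\subset\pp$ be a closed subgroup, and $\phi$ an equivariant measurable
map to $\pp/H$. We must show that $H=\pp$. Let $\pi:\pp\to\Orth(q)$ be the
projection, whose kernel is the translation group $\MM$.

The first step is the zero-one argument of \cite{DS}. The image of $\phi(S)$
in $\Orth(q)/\overline{\pi(H)}$ is unchanged when $S$ is translated, so it is
almost surely constant. As the law of $S$ is invariant, this constant is a
fixed point of $\Orth(q)$. Hence $\pi(H)$ is dense in $\Orth(q)$.

The closed subgroup $H\cap\MM$ of $\MM$ is invariant under $\pi(H)$, and
therefore under $\Orth(q)$. If it is nonzero, it contains a nonconstant
curve, so its identity component is a nonzero invariant subspace. Since
$\Orth(q)$ acts irreducibly, we then have $\MM\subset H$. In this case
$\pi(H)$ is closed, and $H=\pp$.

Suppose, then, that $H\cap\MM=0$, so that $\pi$ is injective on $H$. We
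claim that $H$ fixes a point of $\MM$.
\begin{itemize}
\item Let $d\geq3$. The Lie algebra $\mathfrak h$ of $H$ is mapped
isomorphically onto a subalgebra of $\mathfrak{so}(q)$ that is normalized by
the dense subgroup $\pi(H)$, and is thus an ideal. As $\mathfrak{so}(q)$ is
simple, this ideal is either zero or everything. If it were zero, $H$ would
be discrete, and (C) would contradict the density of $\pi(H)$. So
$\mathfrak h$ is a simple Lie algebra of affine vector fields on $\MM$. By
Whitehead's lemma these have a common zero, which is unique because
$\mathfrak{so}(q)$ annihilates no nonzero vector. Since $H$ normalizes
$\mathfrak h$, it fixes this point.
\item Let $d=2$. The elements of $H$ whose linear part is in the identity
component of $\Orth(q)$ form a nontrivial abelian normal subgroup $H_1$ of
$H$. A nontrivial boost does not have the eigenvalue $1$, so each nontrivial
element of $H_1$ has exactly one fixed point. This point is common to all of
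$H_1$, as $H_1$ is abelian, and it is fixed by $H$, as $H_1$ is normal.
\end{itemize}
If $o$ is fixed by $H$, composing $\phi$ with the map $gH\mapsto go$ gives a
random point of $\MM$ whose law is invariant under translations, which is
impossible.
\end{proof}

A dilation turns the sprinkling of Theorem~\ref{thm:construction} into one
of any prescribed density. It is not a Poisson process, since such a process
contains, with positive probability, two points in any given ball. Combining
Theorems~\ref{thm:construction} and~\ref{thm:unbroken}, we arrive at the
answer to the Uniqueness Problem.

\begin{Mthm}
For every $d\geq2$ and every $\rho>0$, there is a sprinkling of
$d$-dimensional Minkowski space, of density $\rho$, that is mixing, does not
break symmetry, and is not a Poisson process. Moreover, there are
$\ell,C,\delta>0$ such that every realization $S$ satisfies
$$|q(s-s')|\geq\ell^2\qquad\text{and}\qquad
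\big|\,\#(S\cap D)-\rho\vol D\,\big|\leq C(\vol D)^{1-\delta}$$
for all distinct $s,s'\in S$ and all causal diamonds $D$ with $\vol D\geq1$.
\end{Mthm}

We close by noting that uniqueness is restored, for $d\geq3$, if mixing is
strengthened to exact independence at large distances. Suppose that a
sprinkling has density $\rho$, and that its restrictions to finitely many
balls are independent whenever their mutual Euclidean distances exceed some
constant. Given distinct points $p_1,\dots,p_n\in\MM$, there is a null
vector $e$ orthogonal to none of their differences. If $m\in\Orth(q)$ makes
$me$ very short, then all the vectors $m(p_i-p_j)$, $i\neq j$, are very
long. By invariance, the counts in small enough neighbourhoods of the $p_i$
are independent. The $n$-th factorial moment measure, which is carried by
the $n$-tuples of distinct points, is therefore $\rho^n$ times Lebesgue
measure for every $n$. These moments characterize the Poisson process, see
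\cite[Chapter 4]{LP}.

\end{document}
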